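\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Pw}{\P^{\omega}}
\newcommand{\Ew}{\E^{\omega}}
\newcommand{\tC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
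\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ob}{\bar o(1)}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Limit law for the maximum of a Poissonian field]{The limit law for the maximum of Poissonian log-correlated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n(t)=\sum_{j\le n}f(e^{\tau_j}t+\upsilon_j)$, where $f$ is centered and $1$-periodic, $(\tau_j)$ is a unit-rate Poisson process, and the $\upsilon_j$ are independent uniform phases. Cook and Gu determined the maximum of $X_n$ on $[-1,1]$ up to an error $o(\log n)$. We prove that the maximum, centered by an explicit function of the frequencies, converges in law to a randomly shifted Gumbel variable. We also find the fluctuations of the centering, and obtain
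\[
\max_{|t|\le1}X_n(t)=c_1n+c_2\tau_n-c_3\log n+c_4\sqrt{\log n}\;G_n ,
\]
where $c_4>0$ and $G_n$ is asymptotically standard normal. Both results hold for Lipschitz $f$. They also hold for the field with a deterministic frequency cutoff, which proves a conjecture of Cook and Gu. The main tools are a ratio limit theorem for a random walk below a quenched random wall, a central limit theorem for the logarithm of its survival probability, and a resampling argument that excludes arithmetic relations between high points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

For the best understood logarithmically correlated fields, the maximum is the sum of a linear term, a logarithmic correction, and a remainder that converges in law to a Gumbel variable with an independent random shift. Examples are branching Brownian motion \cite{Br,LS}, branching random walk \cite{Ai}, the planar Gaussian free field \cite{BDZ} and the C$\beta$E field \cite{PZ}.

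Less is known for fields built from a sparse random set of frequencies. The motivating example is the log-characteristic polynomial of a random permutation matrix, whose frequencies are the cycle lengths \cite{CZ}. Cook and Gu \cite{CG} introduced the stationary model
\begin{equation}\label{field}
X_n(t):=\sum_{j\le n}f(e^{\tau_j}t+\upsilon_j),\qquad t\in\R .
\end{equation}
Here $\tau_1<\tau_2<\cdots$ are the points of a unit-rate Poisson process on $\R_+$, and the $\upsilon_j$ are independent of them and iid uniform on $\T=\R/\Z$. For smooth centered $f$ such that $f(\upsilon_1)$ has a H\"older distribution function, they proved
\begin{equation}\label{CG}
\max_{|t|\le1}X_n(t)=c_1n+c_2\tau_n-(c_3+o_\P(1))\log n .
\end{equation}

In this paper we determine the error term in \eqref{CG}. It has two parts. One is of order one and has a randomly shifted Gumbel limit. The other is of order $\sqrt{\log n}$, is asymptotically Gaussian, and depends only on the frequencies.

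\subsection{Main results}

\begin{assumption}\label{assu}
The function $f:\T\to\R$ is Lipschitz, $\int f=0$, and $\Leb\{f=\max f\}<1/e$.
\end{assumption}

This is weaker than the hypothesis of \cite{CG}, and is assumed throughout. Let $\lambda(\theta)=\log\int e^{\theta f}$. On $[0,\infty)$ the function $\theta\lambda'(\theta)-\lambda(\theta)$ increases from $0$ to $-\log\Leb\{f=\max f\}$. So the last condition in Assumption~\ref{assu} says exactly that there is $\theta_*>0$ with $\theta_*\lambda'(\theta_*)-\lambda(\theta_*)=1$. Put
\[
\sigma:=\theta_*\sqrt{\lambda''(\theta_*)},\qquad W_j:=\tau_j-j,\qquad
M_n:=\theta_*\max_{|t|\le1}X_n(t)-\lambda(\theta_*)n-\tau_n .
\]
Let $B,w$ be independent standard Brownian motions, independent of $W$. By a theorem of Mallein and Mi{\l}o\'s \cite[Theorem 1.1]{MM1}, for every $a>0$ there is a constant $\gamma(a)>1/2$ such that
\begin{equation}\label{gamma}
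P_a(t):=\P(1+B_s\ge aw_s\ \forall s\le t\mid w)=t^{-\gamma(a)+o(1)}\qquad\text{a.s.}
\end{equation}
With $\phi_*:=\frac12+2\gamma(1/\sigma)$, the asymptotic \eqref{CG} reads $M_n=-(\phi_*+o_\P(1))\log n$. Our centering is the Gaussian barrier probability used in the proof in \cite{CG}:
\begin{equation}\label{beta}
\beta_n(W):=\P\Big(\max_{j\le n}(\sigma B_j-W_j)\le10\sigma,\ \ \sigma B_n-W_n\in[-\sigma,0]\ \Big|\ W\Big).
\end{equation}

\begin{theorem}[Limit law]\label{thm:law}
There is a random variable $Z\in(0,\infty)$ such that for all $x\in\R$,
\[
\lim_{n\to\infty}\P\big(M_n-\log\beta_n(W)\le x\big)=\E\exp(-Ze^{-x}).
\]
\end{theorem}

\begin{theorem}[Gaussian correction]\label{thm:clt}
As $n\to\infty$,
\[
\frac{M_n+\phi_*\log n}{\sqrt{\log n}}\ \Longrightarrow\ \cN\big(0,2\nu(1/\sigma)\big),
\]
where $\nu$ is the strictly positive function of Theorem~\ref{thm:wall}.
\end{theorem}

Thus the error in \eqref{CG} is exactly of order $\sqrt{\log n}$, and no deterministic centering makes $M_n$ tight. Like $\gamma$, the function $\nu$ does not depend on $f$. It comes from the following refinement of \eqref{gamma}.

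\begin{theorem}\label{thm:wall}
For every $a>0$ there is $\nu(a)\in(0,\infty)$ such that, as $t\to\infty$,
\[
\frac{\log P_a(t)+\gamma(a)\log t}{\sqrt{\log t}}\ \Longrightarrow\ \cN(0,\nu(a)).
\]
\end{theorem}

\subsection{Related Poissonian fields}

One can fix the largest admissible frequency in place of the number of terms. Let $n(T):=\#\{j:\tau_j\le T\}$ and $\cY_N:=X_{n(\log N)}$.

\begin{theorem}\label{thm:cut}
Theorems~\ref{thm:law} and \ref{thm:clt} hold with $n=n(T)$ as $T\to\infty$. In particular,
\[
\frac{\theta_*\max_{|t|\le1}\cY_N(t)-\lambda(\theta_*)n(\log N)-\log N+\phi_*\log\log N}{\sqrt{\log\log N}}
\ \Longrightarrow\ \cN\big(0,2\nu(1/\sigma)\big).
\]
\end{theorem}

This implies the expansion of $\max\cY_N$ proposed in \cite[Conjecture 1.5]{CG}. For permutation matrices, Lu \cite{Lu} recently obtained the analogue of \eqref{CG}, with error $o_\P(\log\log N)$. We expect analogues of Theorems~\ref{thm:law} and \ref{thm:clt} there too, but we do not prove them: our arguments use the boundedness of $f$ and the random phases.

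\subsection{Related literature}

The field \eqref{field} is modeled by a branching random walk in a time-inhomogeneous random environment. For that process, Mallein and Mi{\l}o\'s \cite{MM2} found the logarithmic correction. Kriechbaum \cite{Kr} then proved tightness for Gaussian displacements, centering by the logarithm of a quenched barrier probability. He left convergence in law open, and pointed to a ratio limit theorem for such probabilities as a missing ingredient. Lemma~\ref{lem:one} below is a theorem of that kind. A quenched harmonic function for a related conditioned walk was constructed by Hong and Liang \cite{HL}.

We know of no earlier tightness result or limit law at scale one for the maximum of \eqref{field}, nor of a result on the term of order $\sqrt{\log n}$ in any of these models. The only result on random walls that we import is \eqref{gamma}. Ideas taken from earlier work are credited in \S\ref{sec:ideas}.

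\subsection{Organization}

In \S\ref{sec:upper} we define the environment, state the barrier estimates and bound the maximum from above. Pairs of high points are treated in \S\ref{sec:pairs}. Theorem~\ref{thm:law} is proved in \S\ref{sec:law}, using a Poisson approximation from \S\ref{sec:poisson}. The barrier estimates are proved in \S\ref{sec:barrier}, Theorems~\ref{thm:clt} and \ref{thm:wall} in \S\ref{sec:clt}, and Theorem~\ref{thm:cut} in Appendix~\ref{sec:cut}.

\subsection{Notation}

Set $g:=\theta_*f-\lambda(\theta_*)$, with supremum norm $\|g\|$. Then $e^g$ is a probability density on $\T$, under which $g$ has mean $1$ and variance $\sigma^2$.

Positive constants $C,c$ may depend on $f$ and on parameters declared fixed. The symbol $\tC$ denotes a random variable $\ge1$, determined by the environment of \S\ref{sec:env}, whose laws are tight as $n\to\infty$. It may change from line to line. It does not depend on running parameters such as $j,\ell,r,x,L$ unless they appear as subscripts.

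Many quantities depend on $n$ and on one auxiliary parameter, which is $r$, $L$ or $1/\delta$. Such a quantity is \emph{negligible}, written $\ob$, if it tends to zero in probability when first $n$ and then the parameter tend to infinity. An event is \emph{likely} if the indicator of its complement is negligible. The abbreviation a.a.s.\ and the symbol $o_\P$ refer to $n\to\infty$ alone.

\section{Some ideas of the proof}\label{sec:ideas}

We use Bramson's barrier method and, as in \cite{Ai,BDZ}, count clusters of high points conditionally on the coarsest scales. Three further steps are needed.

\emph{Barrier probabilities up to a factor $1+o(1)$.}
We first treat Brownian motion below a Brownian wall, using the FKG inequality as in \cite{MM1}. The ratio of the survival probabilities from two starting points is monotone in time and bounded, so it converges. Averaging over the future of the wall turns this convergence into loss of memory of the starting point. We pass to random walks by strong approximation, in the spirit of \cite{DW}.

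\emph{Poisson statistics without branching.}
Cook and Gu \cite{CG} observed that the fine-scale randomness of the frequencies decouples two distant points. We use their idea at the level of the phases, so that no regularity of the law of $f(\upsilon_1)$ is needed. Three distant points need not decouple: if $t_1+t_3=2t_2$, their phases satisfy the same relation at every frequency. To exclude such relations between high points, we resample a bounded number of intermediate terms and induct on the length of the relation. Once there are no relations, resampling moves the clusters independently, so their number is mixed Poisson. This last step is inspired by the invariance argument of Biskup and Louidor \cite{BL}. A second moment bound then identifies the mixture.

\emph{Fluctuations of the centering.}
In logarithmic time, the log-survival probability is additive up to errors bounded in $L^2$. A dyadic decomposition, like the one used by Le Gall \cite{LG} for the range of a random walk, gives a central limit theorem. The variance is positive by the Cameron--Martin formula and the convexity in the wall noted in \cite{MM1}.

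\section{Upper bound}\label{sec:upper}

\subsection{The environment}\label{sec:env}

Fix $0<\rho\le\min(1,\sigma/4)$ and divide $\R_+$ into the \emph{bins} $[\rho i^{1/4},\rho(i+1)^{1/4})$, $i\ge0$. The bin containing $s$ has length at most $\rho$ and of order $(1+s)^{-3}$. The squares of the lengths are summable, so a.s.\ all but finitely many $\tau_j$ are \emph{alone} in their bins.

Replace the points $\tau_j$ in each bin by the same number of independent uniform points of that bin, and label the new points $\wt\tau_1<\wt\tau_2<\cdots$. They form a unit-rate Poisson process, and $|\wt\tau_j-\tau_j|\le\rho$. We build the field from $\wt\tau$ and use $\tau$ as the environment. Put
\[
\xi_j:=e^{\wt\tau_j},\qquad U_j(t):=\xi_jt+\upsilon_j\in\T,\qquad U(t):=(U_j(t))_{j\le n},
\]
and call $(\xi_j,\upsilon_j)$ the $j$th \emph{mode}. Let $\beta_n:=\beta_n(W)$, $\wt W_j:=\wt\tau_j-j$ and $\tau_0:=0$. A vector $u\in\T^n$ has a path, a reversed path and a \emph{height}:
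\[
Y_j:=\sum_{i\le j}g(u_i)-\tau_j,\qquad Y'_j:=Y_{n-j}-Y_n,\qquad H:=Y_n-\log\beta_n .
\]
For $u=U(t)$ we write $Y_j(t)$ and $H(t)$. Our goal is the limit law of $H^*:=\max_{|t|\le1}H(t)$.

We realize all values of $n$ on one probability space. Take independent sequences $(E_j)$, $(E_j')$ of iid standard exponentials. For given $n$, let $\tau_j-\tau_{j-1}$ be $E'_{n+1-j}$ if $n/2<j\le n$, and $E_j$ otherwise. Refill each bin from a fixed iid uniform sequence. Then, for fixed $k$, the first $k$ modes and the last $k$ gaps a.s.\ do not depend on $n$ once $n$ is large.

The \emph{environment} $\omega$ consists of $(E_j)$, $(E'_j)$, two Brownian motions coupled to them in \S\ref{sec:two}, and an independent uniform variable $V\in[0,1]$. We write $\Pw$ for conditioning on $\omega$. Under $\Pw$ the process $U$ is stationary and each $U(t)$ is uniform on $\T^n$. Let $\P_*$ be the law on $\T^n$ with density $\prod_je^{g(u_j)}$, the environment being frozen. For $F\subset\T^n$,
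\begin{equation}\label{tilt}
\Pw(U(t)\in F)=e^{-\tau_n}\beta_n^{-1}\,\E_*[e^{-H};F].
\end{equation}

Let $d_j:=\min(j,n-j)$ and $\Gamma_j:=\sum_{i\le j}e^{\tau_i-\tau_j}$. For all $j\le n$ and all $u\in\T^n$,
\begin{equation}\label{env}
|Y_j|+|Y_j'|\le\tC j,\qquad \Gamma_j\le\tC(1+d_j)^2 .
\end{equation}
The first bound is the law of large numbers. The second holds because $\E\Gamma_j\le2$, so that $\sum_j(1+d_j)^{-2}\Gamma_j$ has bounded mean. Since $g$ is Lipschitz, there is $c\le1$ such that
\begin{equation}\label{cont}
\sum_{i\le j}|g(U_i(s))-g(U_i(t))|\le\tfrac12\qquad\text{if }|s-t|\le\eta_j:=ce^{-\tau_j}/\Gamma_j .
\end{equation}
We write $\eta:=\eta_n$, so that $e^{-\tau_n}/\tC\le\eta\le e^{-\tau_n}$.

\subsection{Barrier estimates}

Define subsets of $\T^n$ by
\begin{align*}
\cB_x&:=\{|H|\le x,\ \max(Y_j,Y_j')\le x+j^{1/4}\text{ for }1\le j\le n/2\},\\
\cG_r^\kappa&:=\{\max(Y_j,Y'_j)\le-\kappa j^{1/4}\text{ for }r\le j\le n/2\}.
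\end{align*}

\begin{prop}[Barrier estimates]\label{prop:bar}\
\begin{enumerate}[(a)]
\item We have $|\log\beta_n|\le\tC\log n$, and $\P_*(\cB_x)\le\tC e^{x^{1/6}}\beta_n$ for all $x\ge1$.
\item For fixed $x$ and $\kappa$, the ratio $\P_*(\cB_x\setminus\cG_r^\kappa)/\beta_n$ is negligible.
\item As $n\to\infty$, the ratio $\P_*(\cG_r^1,\ H\in[0,1])/\beta_n$ converges in probability to a variable $\chi_r$. Moreover $\P(\chi_r>0)\to1$ as $r\to\infty$.
\item For $k\ge1$ there are non-increasing functions $\fh_k,\fh_k':\R\to[0,\infty)$, depending on $\omega$ but not on $n$, such that for every bounded interval $I$,
\[
\beta_n^{-1}\,\P_*\big(\cG^2_{k+1},\ H\in I\ \big|\ Y_k=y,\ Y'_k=y'\big)=|I|\,\fh_k(y)\fh'_k(y')+o_\P(1).
\]
Here $y,y'$ may be any random variables that do not depend on $n$. For fixed $k,I$, the left side is at most $\tC$, uniformly over $|y|,|y'|\le\tC$.
\item We have $|\log\beta_n(\wt W)-\log\beta_n|\le\tC\rho$, with $\tC$ independent of $\rho$.
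\end{enumerate}
\end{prop}

The proof is deferred to \S\ref{sec:barrier}. We use (a) in the form
\begin{equation}\label{a'}
\P_*(\cB_{\tC x})\le\tC e^{x^{1/5}}\beta_n\qquad(x\ge1).
\end{equation}
We often combine this with the remark that changing $d$ coordinates of a vector in $\cB_x$ gives a vector in $\cB_{x+2d\|g\|}$.

\subsection{Paths of high points}

Put $b_j:=x+j^{1/4}$ for $j<n/2$, and $b_j:=x+\log\beta_n+(n-j)^{1/4}$ for $n/2\le j\le n$. Let
\[
\Omega_x:=\{Y_j(t)\le b_j\text{ for all }j\le n\text{ and }|t|\le2\}.
\]

\begin{prop}[Quenched upper bound]\label{prop:up}
For all $x\ge1$ we have $\Pw(\Omega_x^c)\le\tC e^{-x/2}$.
\end{prop}

\begin{proof}
Let $F_j:=\{Y_i\le b_i\text{ for }i<j,\ Y_j>b_j-1\}$. Suppose that $\Omega_x$ first fails at index $j$. By \eqref{cont}, $U(t)\in F_j$ on a subinterval of $[-2,2]$ of length $\eta_j$. By Markov's inequality and a tilt of the first $j$ coordinates, this has $\Pw$-probability at most
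\[
C\,\Gamma_je^{-b_j}\,\P_*(F_j).
\]
For $j\le3n/4$, Proposition~\ref{prop:bar}(a) gives $b_j\ge x+\frac12d_j^{1/4}-\tC$. These terms therefore sum to at most $\tC e^{-x}$.

Let $j>3n/4$ and $d:=n-j+1$. On $F_j$ we have $b_j-1<Y_j\le b_{j-1}+\|g\|$. With \eqref{env} this gives $|H-x|\le\tC d$, and then $Y'_i\le i^{1/4}+\tC d$ for all $i\le n/2$. So $F_j\subset\cB_{\tC(x+d)}$. By \eqref{a'}, the $j$th term is at most $\tC d^2\exp(x^{1/5}-x+d^{1/5}-d^{1/4})$. Now sum over $d$.
\end{proof}

On $\Omega_x$, every $|t|\le2$ has $H(t)\le x$, and $H(t)\ge-A$ implies $U(t)\in\cB_{x+A}$. For $A>0$, call $t$ an \emph{$A$-high point} if $|t|\le1$ and $H(t)\ge-A$.

\begin{cor}\label{cor:path}
Fix $A$. It is likely that every $A$-high point $t$ has $U(t)\in\cG_r^3$. If a set $I\subset[-1,1]$ is determined by $\omega$ and its $\eta$-neighborhood $I^\eta$ has negligible measure, it is likely that $I$ contains no $A$-high point.
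\end{cor}

\begin{proof}
Work on $\Omega_x$. If $t$ is $A$-high and $|s-t|\le\eta$, then $U(s)\in\cB_{x+A+1}$. If also $U(t)\notin\cG_r^3$, then $U(s)\notin\cG^4_r$. By Markov's inequality and \eqref{tilt}, the two bad events, intersected with $\Omega_x$, have $\Pw$-probabilities at most $\tC_x\P_*(\cB_{x+A+1}\setminus\cG^4_r)/\beta_n$ and $\tC_x|I^\eta|$. Both are negligible. Finally let $x\to\infty$.
\end{proof}

\section{Path decoupling}\label{sec:pairs}

\begin{lemma}[Decoupling of phases]\label{lem:dec}
Suppose that $\tau_j$ is alone in its bin, and let $h\neq0$. Put $\epsilon:=C(1+\tau_j)^3e^{-\tau_j}/|h|$. Under $\Pw$, the $j$th mode is independent of the others, the pair $(U_j(t),U_j(t+h))$ has density at most $1+\epsilon$ on $\T^2$, and $|\Ew e^{2\pi i\xi_jh}|\le2\epsilon$.
\end{lemma}

\begin{proof}
If the bin is $[a,a+\delta)$, then $\xi_j|h|$ has density $1/(\delta z)$ on an interval with left endpoint $e^a|h|$. The periodization of a function that is monotone on its supporting interval is at most its integral plus its supremum. So $\xi_jh$ mod $1$ has density at most $1+\epsilon$, and is within $2\epsilon$ of uniform in $L^1$. Finally, $U_j(t)$ is uniform and independent of $\xi_j$.
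\end{proof}

Put $\Theta_\ell:=\sum_{j>\ell}(1+\tau_j)^3e^{-\tau_j}$ and $\ell':=\ell+\lceil\ell^{1/5}\rceil$. Let $\cT_r$ be the event that
\begin{itemize}
\item $\tau_j$ is alone for $r\le j\le n$, $\ \tau_r\le2r$, $\ \tau_n-\tau_{n-r}<2r$, and $\log\beta_n\ge-\log^2n$;
\item $e^{2r}\Theta_{10r}\le1/r$;
\item $e^{\tau_{\ell+1}}\Theta_{\ell'}\le1$ and $\tau_{\ell'}-\tau_\ell\le2\ell^{1/5}$ for all $\ell\ge r$.
\end{itemize}
This event is likely. The conditions on $\Theta$ follow from Markov's inequality, since $\E[(1+\tau_j)^3e^{\tau_i-\tau_j}]\le Cj^33^{-(j-i)/2}$ for $i\le j$ by Cauchy--Schwarz. The others follow from Chernoff's bound, the choice of bins and Proposition~\ref{prop:bar}(a).

On $\cT_r$, for $\ell\ge r$ and given $\omega$ and the first $\ell$ modes,
\begin{equation}\label{dec}
(U_j(t),U_j(t+h))_{\ell<j\le n}\quad\text{has density at most }\exp(C\Theta_\ell/|h|).
\end{equation}
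Define
\[
\cH_r:=\cG_r^1\cap\{|H|\le2\log r\},\qquad p(h):=e^{2\tau_n}\,\Pw\big(U(0),U(h)\in\cH_r\big).
\]
By \eqref{env}, $\cH_r\subset\cB_{\tC r}$.

\begin{prop}[Pair estimate]\label{prop:pair}
The integral $\int_{e^{2r-\tau_n}}^{e^{-2r}}p(h)\,dh$ is negligible. On $\cT_r$ we also have $\int_{e^{2r-\tau_n}}^{2}p(h)\,dh\le\tC_r$.
\end{prop}

\begin{proof}
Work on $\cT_r$. The range of the first integral is covered by the intervals $(e^{-\tau_{\ell+1}},e^{-\tau_\ell}]$ with $r\le\ell<n-r$. Let $p_\ell$ be the integral of $p$ over the $\ell$th interval.

\emph{Early-branching pairs: $\ell\le n/4$.}
Let $F$ be the set of vectors that agree with some vector of $\cH_r$ after coordinate $\ell'$. Then $F\subset\cB_{\tC\ell}$, and on $F$ we have $Y_n-Y_{\ell'}\ge\log\beta_n-2\log r+\ell^{1/4}$. Tilting the coordinates after $\ell'$ and using \eqref{a'} gives
\[
\Pw(U(h)\in F)\le\tC r^2\exp\big(\ell^{1/5}-\ell^{1/4}+\tau_{\ell'}-\tau_n\big).
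\]
Also $\Pw(U(0)\in\cH_r)\le\tC r^2\exp(r^{1/5}-\tau_n)$. By \eqref{dec} applied with $\ell'$, the joint probability is at most $C$ times the product. Hence
\begin{equation}\label{early}
p_\ell\le\tC\ell^4\exp(4\ell^{1/5}-\ell^{1/4}).
\end{equation}

\emph{Late-branching pairs: $\ell>n/4$.}
Put $d:=n-\ell>r$. For large $n$, every vector of $\cH_r$ has $Y_n-Y_\ell\ge\frac12d^{1/4}$. This follows from the constraint on $Y'_d$ if $\ell\ge n/2$, and from those on $Y_\ell$ and $H$ otherwise. Let $F\subset\cB_{\tC d}$ be the set of vectors that agree with some vector of $\cH_r$ in the first $\ell$ coordinates. Then
\[
\ind\{U(0),U(h)\in\cH_r\}\le r^2e^{-d^{1/4}/2}\,\ind_F(U(0))\,e^{H(0)}\,e^{Y_n(h)-Y_\ell(h)} .
\]
Let $\Psi(z):=\int_\T e^{g(u)+g(u+z)}du$. Integrating over the $\upsilon_j$ and using \eqref{a'}, we get
\begin{equation}\label{late}
p_\ell\le\tC d^2e^{d^{1/5}-d^{1/4}/2}\,\Ew R_\ell,\qquad
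R_\ell:=\xi_\ell\int_{1/(e\xi_{\ell+1})}^{e/\xi_\ell}\ \prod_{j=\ell+1}^n\Psi(\xi_jh)\,dh .
\end{equation}

We claim that $\E R_\ell\le C$. Bound the factor $j=\ell+1$ by $\max\Psi$. Condition on $\wt\tau_1,\dots,\wt\tau_{\ell+1}$ only, and fix $h\ge1/(e\xi_{\ell+1})$. The later points form a Poisson process. So
\[
s\mapsto\prod_{\wt\tau_{\ell+1}<\wt\tau_j\le s}\Psi(\xi_jh)\cdot\exp\Big(-\int_{\xi_{\ell+1}h}^{e^sh}(\Psi(z)-1)\frac{dz}z\Big)
\]
is a positive martingale of mean one. The function $\Psi-1$ is periodic with mean zero, so integration by parts bounds the integral by a constant. Optional stopping at $\wt\tau_n$ proves the claim.

Summing \eqref{early} over $\ell\ge r$ and \eqref{late} over $d>r$ shows that the first integral is negligible, and at most $\tC$ on $\cT_r$.

For $h\ge e^{-2r}$, use \eqref{dec} with $\ell=10r$ as in the early case. This gives $p(h)\le Ce^{2\tau_n}\Pw(U(0)\in\cB_{\tC r})^2\le\tC_r$.
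\end{proof}

Define
\[
Q_r:=\eta^{-2}\Leb\big\{(s,t)\in[-2,2]^2:\ U(s),U(t)\in\cH_r,\ e^{2r-\tau_n}\le|s-t|\le e^{-2r}\big\}.
\]
By stationarity and Proposition~\ref{prop:pair}, $\Ew Q_r$ is negligible.

\begin{cor}[Clusters]\label{cor:cluster}
Fix $A$. It is likely that no two $A$-high points are at a distance in $[3e^{2r-\tau_n},\frac12e^{-2r}]$. In particular, a.a.s.\ no two are at a distance in $[e^{-3n/4},e^{-n/10}]$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:up} and Corollary~\ref{cor:path}, it is likely that $U(s)\in\cH_r$ for every $s$ within $\eta$ of an $A$-high point. A pair as in the statement then forces $Q_r\ge1$.
\end{proof}

\section{Lower bound and limit law}\label{sec:law}

Let $N(x)$ be the largest size of an $e^{-3n/4}$-separated subset of $\{|t|\le1:H(t)>x\}$. It counts the clusters above level $x$, and $N(x)=0$ exactly when $H^*\le x$.

\subsection{A truncated count}

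Put $k:=10r$, and let $\cF_r$ be generated by $\omega$ and the first $k$ modes. Let
\[
\Delta:=e^{4r-\tau_n},\qquad t_i:=(i+V)\Delta,\qquad I_i:=[t_i,\ t_i+(1-e^{-r})\Delta].
\]
The intervals $I_i$ contained in $[-1,1]$ are called \emph{cells}.

We approximate $U$ on a cell by freezing its first $n-k$ coordinates. For $s=t_i+ze^{-\tau_n}\in I_i$, replace $U_j(s)$ by $U_j(t_i)$ if $j\le n-k$, and by $U_j(t_i)+ze^{\tau_j-\tau_n}$ if $j>n-k$. The sum over $j$ of the absolute changes in $g(U_j(s))$ is at most
\begin{equation}\label{epsr}
\eps_r:=Ce^{4r}\Big(\sum_{j\le n-k}e^{\tau_j-\tau_n}+k(1+\tau_{n-k})^{-3}\Big).
\end{equation}
The sum in \eqref{epsr} has mean at most $2^{1-k}$, so $\eps_r$ is negligible.

For $v=(v_j)_{n-k<j\le n}\in\T^k$, let $z(v)$ be the least maximizer of $\sum_jg(v_j+ze^{\tau_j-\tau_n})$ over $0\le z\le e^{4r}-e^{3r}$. Put $v^*:=(v_j+z(v)e^{\tau_j-\tau_n})_j$. With $v=(U_j(t_i))_{j>n-k}$, define
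\[
U^i:=(U_1(t_i),\dots,U_{n-k}(t_i),v^*),\qquad s_i:=t_i+z(v)e^{-\tau_n}.
\]
The paths and height of $U^i$ are within $\eps_r$ of those of $U(s_i)$. Its height is also within $\eps_r$ of $\max_{I_i}H$. For $|x|<\log r$ let
\[
N_r(x):=\#\big\{\text{cells }I_i:\ U^i\in\cG_r^2\cap\{x<H\le\log r\}\big\}.
\]
Finally set $Z_r:=D_rD_r'$, where
\begin{align*}
D_r&:=\int_{-1}^1\ind\{Y_j(t)\le-2j^{1/4},\ r\le j\le k\}\,e^{Y_k(t)+\tau_k}\,\fh_k(Y_k(t))\,dt,\\
D'_r&:=e^{-4r}\int_{\T^k}\ind\{Y'_j\le-2j^{1/4},\ r\le j\le k\}\,e^{\tau_n-\tau_{n-k}-Y'_k}\,\fh'_k(Y_k')\,dv .
\end{align*}
In $D_r'$ the reversed path is computed from $v^*$. The variable $Z_r$ is $\cF_r$-measurable, and a.s.\ it does not depend on $n$ once $n$ is large.

\begin{prop}[Moments]\label{prop:mom}
Fix $x$, and let $\Lambda:=\E[N_r(x)\mid\cF_r]$. For fixed $r$ we have $\Lambda=Z_r(e^{-x}-1/r)+o_\P(1)$. Moreover
\[
\E\big[N_r(x)(N_r(x)-1)\mid\cF_r\big]\le e^{C/r}\Lambda^2+\ob .
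\]
\end{prop}

\begin{proof}
Let $\Delta\psi_n(t)$ be the probability, given $\cF_r$, that a cell with left endpoint $t$ is counted. Condition also on $v$. This fixes the first and last $k$ coordinates of the cell's vector, and so fixes $y=Y_k(t)$ and $y'=Y_k'$. The middle coordinates are iid uniform. Their density with respect to $\P_*$ is
\[
\exp\Big(-\sum_{k<j\le n-k}g(u_j)\Big)=\beta_n^{-1}e^{-H}\cdot e^{y+\tau_k}\cdot e^{\tau_n-\tau_{n-k}-y'}\cdot\Delta e^{-4r}.
\]
Apply Proposition~\ref{prop:bar}(d) on a fine partition of $(x,\log r]$, and integrate over $t$ and $v$ by bounded convergence. We find $\int_{-1}^1|\psi_n-\psi|=o_\P(1)$, where $\psi$ is the integrand of $D_r$ multiplied by $D_r'(e^{-x}-1/r)$.

Now $\Lambda=\Delta\sum_i\psi_n(t_i)$, and $\psi_n,\psi,\Delta$ do not depend on $V$. For $\varphi\in L^1[-1,1]$, the average over $V$ of $\Delta\sum_i|\varphi(t_i)|$ is at most $\|\varphi\|_1$. Approximating $\psi$ in $L^1$ by continuous functions gives $\Lambda=\int\psi+o_\P(1)$.

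For the second moment, work on the likely event $\cT_r\cap\{\eps_r\le\frac12,\ \Delta\le\frac18e^{-2r}\}$. By \eqref{dec} with $\ell=k$, pairs of cells with $|t_i-t_{i'}|\ge\frac12e^{-2r}$ contribute at most $e^{C/r}\Lambda^2$. If the cell $I_i$ is counted, then $U(s)\in\cH_r$ for all $|s-s_i|\le\eta$. Distinct cells are at distance at least $e^{3r-\tau_n}$. So the number of remaining ordered pairs of distinct counted cells is at most $Q_r$. Finally, $\E[Q_r\mid\cF_r]$ is negligible by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:comp}
We have $\lim_{a\to\infty}\limsup_r\P(Z_r>a)=0$. For fixed $x$,
\begin{equation}\label{contN}
\lim_{\eps\to0}\limsup_{n\to\infty}\P\big(N(x-\eps)\ne N(x+\eps)\big)=0,
\end{equation}
and it is likely that $N_r(x)=N(x)$.
\end{lemma}

\begin{proof}
Let $A:=|x|+3$. The complement of the cells in $[-1,1]$ has an $\eta$-neighborhood of measure $O(e^{-r}+\Delta)$. By Proposition~\ref{prop:up} and Corollaries~\ref{cor:path} and \ref{cor:cluster}, the following is likely. All $A$-high points lie in cells, have their vector in $\cG_r^3$, and have height at most $\log r-1$. Two of them in different cells are at distance more than $\frac12e^{-2r}$.

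Then $N(x)$ is the number of cells with $\max_{I_i}H>x$. Comparing $U^i$ with $U(s_i)$, we see that for fixed $\eps\in(0,1]$ it is likely that
\begin{equation}\label{sandwich}
N_r(x+\eps)\le N(x)\le N_r(x-\eps).
\end{equation}

By Proposition~\ref{prop:mom} and Cauchy--Schwarz, it is likely that $\Lambda\ge1$ implies
\[
\P(N_r(x)\ge1\mid\cF_r)\ge\frac{\Lambda^2}{\Lambda+2\Lambda^2+1}\ge\frac14 .
\]
Hence $\limsup_r\P(Z_r>2e^x)\le4\limsup_n\P(H^*>x-1)$. The first claim now follows from Proposition~\ref{prop:up}.

The conditional mean of $N_r(x-2\eps)-N_r(x+2\eps)$ is $O(\eps)Z_r+o_\P(1)$. With \eqref{sandwich} this gives \eqref{contN}. The last claim follows from \eqref{contN} and from \eqref{sandwich} at the levels $x\pm\eps$.
\end{proof}

\subsection{The conditional law of the maximum}

The next proposition is proved in \S\ref{sec:poisson}. From the present section, that proof uses only \eqref{contN}.

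\begin{prop}[Poisson approximation]\label{prop:poi}
Fix $x$ and $r$. The conditional law of $N(x)$ given $\cF_r$ is within $o_\P(1)$, in total variation, of a mixture of Poisson laws.
\end{prop}

\begin{cor}\label{cor:cond}
For fixed $x$, we have $\P(H^*\le x\mid\cF_r)=\exp(-Z_re^{-x})+\ob$.
\end{cor}

\begin{proof}
Consider a sequence of laws on $\{0,1,\dots\}$ with bounded means $\Lambda_i$ and second factorial moments at most $\Lambda_i^2+o(1)$. Suppose that their total variation distance to the Poisson mixtures tends to zero. Along a subsequence, $\Lambda_i\to\Lambda_\infty$ and the laws converge to a Poisson mixture. Its mixing variable has mean $\Lambda_\infty$ by uniform integrability, and second moment at most $\Lambda_\infty^2$ by Fatou's lemma. So the mixing variable is constant. Hence the $i$th law gives mass $e^{-\Lambda_i}+o(1)$ to $0$.

By Propositions~\ref{prop:mom} and \ref{prop:poi} and Lemma~\ref{lem:comp}, the conditional law of $N_r(x)$ given $\cF_r$ satisfies these hypotheses in probability, as $n$ and then $r$ tend to infinity. Since $N_r(x)=N(x)$ is likely, the claim follows.
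\end{proof}

\begin{prop}[Lower bound]\label{prop:low}
We have $\lim_{x\to-\infty}\limsup_n\P(H^*\le x)=0$.
\end{prop}

\begin{proof}
Fix $\eps>0$. Choose $r_0\ge2$ so that $\cT_{r_0}\cap\{\chi_{r_0}>0\}$ has probability at least $1-\eps/2$ for large $n$. Let $O:=e^{\tau_n}\Leb\{|t|\le1:U(t)\in\cH_{r_0}\}$. By \eqref{tilt} and Proposition~\ref{prop:bar}(a),(c),
\[
\chi_{r_0}/e-o_\P(1)\le\Ew O\le\tC_{r_0}.
\]
On $\cT_{r_0}$, Proposition~\ref{prop:pair} gives $\Ew O^2\le2e^{2r_0}\Ew O+\tC_{r_0}$. By Cauchy--Schwarz there are constants $A,c>0$ such that, for large $n$,
\begin{equation}\label{weak}
\Pw(H^*>-A)\ge3c\quad\text{with probability at least }1-\eps .
\end{equation}

Choose $x$ with $\exp(-ce^{-A-x})\le\eps$. Write $\pi_y:=\P(H^*>y\mid\cF_r)$, and consider the event that
\[
|\pi_y-1+\exp(-Z_re^{-y})|\le\min(c,\eps)\qquad\text{for }y=-A\text{ and }y=x .
\]
By Corollary~\ref{cor:cond} we can fix $r$ so that, for large $n$, this event has probability more than $1-c\eps$, and $\P(\cT_r)\ge1-\eps$.

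For $\omega$ as in \eqref{weak} we have $\Pw(\pi_{-A}\ge2c)\ge c$. So for a set of $\omega\in\cT_r$ of probability at least $1-3\eps$, the displayed event meets $\{\pi_{-A}\ge2c\}$ with positive $\Pw$-probability. On the intersection $Z_re^A\ge c$, and therefore $\pi_x\ge1-2\eps$.

Thus, for such $\omega$, some value of the first $k$ modes gives $H^*>x$ with conditional probability at least $1-2\eps$. On $\cT_r$ the later modes are independent of the first $k$. Changing the first $k$ modes changes $H^*$ by at most $2k\|g\|$. Hence $\Pw(H^*>x-2k\|g\|)\ge1-2\eps$, and so $\P(H^*\le x-2k\|g\|)\le5\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By Lemma~\ref{lem:comp}, a subsequence of $(Z_r)$ converges in law to a finite variable $Z^{(\rho)}$. Taking expectations in Corollary~\ref{cor:cond} gives $\P(H^*\le x)\to\E\exp(-Z^{(\rho)}e^{-x})$ for every $x$. By Proposition~\ref{prop:low}, $Z^{(\rho)}>0$ a.s. So $H^*\Rightarrow G+\log Z^{(\rho)}$, with $G$ an independent standard Gumbel variable.

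The variable $M_n-\log\beta_n(W)$ has the law of
\[
H^*+(\tau_n-\wt\tau_n)+\big(\log\beta_n-\log\beta_n(\wt W)\big).
\]
By Proposition~\ref{prop:bar}(e), this is within $\tC\rho$ of $H^*$, with $\tC$ independent of $\rho$. As $\rho$ is arbitrary, the laws of $M_n-\log\beta_n(W)$ are Cauchy in the L\'evy metric. Their limit is also the limit of $G+\log Z^{(\rho)}$ as $\rho\to0$. Hence $\log Z^{(\rho)}$ is tight as $\rho\to0$, and any limit point can serve as $\log Z$.
\end{proof}

\section{Poisson approximation}\label{sec:poisson}

In this section we prove Proposition~\ref{prop:poi}. Fix $A>0$ and $a\in(1/5,2/3)$. For $L\ge1$ let
\[
J:=\{\lfloor an\rfloor+1,\dots,\lfloor an\rfloor+L\},\qquad H^\circ(t):=H(t)-\sum_{j\in J}g(U_j(t)).
\]
Let $\cR$ be generated by $\omega$ and the modes outside $J$. A.a.s., every $j\in J$ has $\tau_j$ alone in its bin and $\tau_j=an+o(n)$.

Choose \emph{seeds} $t_1,t_2,\ldots\in[-1,1]$ successively. The seed $t_i$ is the least maximizer of $H^\circ$ among the points at distance at least $e^{-3n/4}$ from all earlier seeds. Stop when no such point has $H^\circ\ge-A-L\|g\|$. The seeds and the values $y_i:=H^\circ(t_i)$ are $\cR$-measurable. Every seed is $(A+2L\|g\|)$-high.

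\begin{lemma}[Seeds]\label{lem:seed}
For fixed $L$, a.a.s.\ the seeds are $e^{-n/10}$-separated, and every $A$-high point $t$ is within $e^{-3n/4}$ of a seed $t_i$ with $H(t_i)\ge H(t)-o(1)$. Moreover, it is likely that
\begin{equation}\label{seedsum}
\sum_ie^{y_i}\le e^{\sqrt L}.
\end{equation}
\end{lemma}

\begin{proof}
The separation is Corollary~\ref{cor:cluster}. An $A$-high point $t$ has $H^\circ(t)\ge-A-L\|g\|$. So some seed is at distance less than $e^{-3n/4}$ from $t$, and the first such seed has $y_i\ge H^\circ(t)$. The modes in $J$ vary by $o(1)$ over this distance.

Let $L\ge A$. On $\Omega_L$, every $t$ within $\eta$ of a seed has $U(t)\in\cB_{CL}$. Let $F$ be the set of vectors that agree outside $J$ with a vector of $\cB_{CL}$. A.a.s.\ the $\eta$-neighborhoods of the seeds are disjoint. Then, on $\Omega_L$,
\[
\sum_ie^{y_i}\le\eta^{-1}\int_{-2}^2e^{H^\circ(t)}\ind_F(U(t))\,dt .
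\]
Since $F$ does not depend on the coordinates in $J$, the right side has $\Pw$-mean $4\eta^{-1}e^{-\tau_n}\P_*(F)/\beta_n$. By \eqref{a'} this is at most $\tC e^{L^{1/5}}$. Apply Markov's inequality and Proposition~\ref{prop:up}.
\end{proof}

Put $a_p:=\frac12-\frac1{2p}$.

\begin{lemma}[No arithmetic relations]\label{lem:res}
Fix $p\ge2$, $A>0$, and nonzero integers $m_1,\dots,m_p$ with sum zero. A.a.s.\ there are no $e^{-n/10}$-separated $A$-high points $s_1,\dots,s_p$ with $|\sum_im_is_i|\le e^{-a_pn}$.
\end{lemma}

\begin{proof}
We first note a consequence of the lemma.
\begin{itemize}
\item[$(*)$] Suppose that the lemma holds for all $p\le q$, and let $a>a_q$ and $L$ be fixed. Given $\cR$, the law of $(U_j(t_{i_1}),\dots,U_j(t_{i_q}))$ converges weakly to the uniform law on $\T^q$. The convergence holds in probability, uniformly over $j\in J$ and over $q$-tuples of distinct seeds.
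\end{itemize}
To see this, consider the Fourier coefficient at a fixed $m\in\Z^q\setminus\{0\}$. It vanishes unless $\sum_lm_l=0$. In that case it equals $\Ew e^{2\pi i\xi_jh}$, evaluated at $h=\sum_lm_lt_{i_l}$. Applying the lemma to the nonzero entries of $m$, a.a.s.\ $|h|>e^{-a_qn}$ for all tuples. By Lemma~\ref{lem:dec} the coefficient tends to zero.

We now induct on $p$. The case $p=2$ holds since $a_2>1/10$. Let $p\ge3$, and take $a\in(a_{p-1},a_p)$. Call a $p$-tuple of distinct seeds \emph{resonant} if $|\sum_lm_lt_{i_l}|\le2e^{-a_pn}$. By Lemma~\ref{lem:seed}, a.a.s.\ any tuple as in the statement yields a resonant tuple of $(A+1)$-high seeds. Since the seeds are $e^{-n/10}$-separated, any $p-1$ entries of a resonant tuple determine the remaining one. The inequality of arithmetic and geometric means therefore gives
\begin{equation}\label{count}
\sum_{\text{resonant}}\exp\Big(\frac{p-1}p\sum_ly_{i_l}\Big)
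\le\sum_{\text{resonant}}\frac1p\sum_{k=1}^p\prod_{l\ne k}e^{y_{i_l}}
\le\Big(\sum_ie^{y_i}\Big)^{p-1}.
\end{equation}

Fix a tuple and $j\in J$. Put $g_l:=g(U_j(t_{i_l}))$ and $\Pi_k:=\prod_{l\neq k}e^{g_l}$. Apply the same inequality to $\sqrt{\Pi_1\Pi_2},\sqrt{\Pi_1\Pi_2},\Pi_3,\dots,\Pi_p$. This gives
\[
\exp\Big(\frac{p-1}p\sum_lg_l\Big)\le\frac1p\sum_k\Pi_k-\frac1p\big(\sqrt{\Pi_1}-\sqrt{\Pi_2}\big)^2
\le\frac1p\sum_k\Pi_k-\frac{e^{-p\|g\|}}p\big(e^{g_1/2}-e^{g_2/2}\big)^2 .
\]
Each term on the right involves at most $p-1$ seeds. By $(*)$ with $q=p-1$, the conditional mean of the right side converges to $1-\frac2pe^{-p\|g\|}\Var(e^{g(\upsilon_1)/2})$. As $g$ is not constant, this mean is a.a.s.\ at most a constant $\kappa<1$ that depends only on $p$ and $f$.

The modes in $J$ are independent given $\cR$. By Markov's inequality, \eqref{count} and \eqref{seedsum}, it is likely that
\[
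\P\big(\text{some resonant tuple is $(A+1)$-high}\mid\cR\big)\le e^{p(A+1)}e^{p\sqrt L}\kappa^L .
\]
The event in the lemma does not depend on $L$. Letting $n$ and then $L$ tend to infinity completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poi}]
Take $a=3/5$ and $A=|x|+1$. Then $\cF_r\subset\cR$ for large $n$, and $(*)$ holds for every $q$. On \eqref{seedsum} the number of seeds is bounded in terms of $A$ and $L$. So, given $\cR$, we can couple the $U_j(t_i)$, $j\in J$, with iid uniform variables $U^\circ_{j,i}$ so that all the differences are $o_\P(1)$. Let
\[
N^\circ:=\#\Big\{i:\ y_i+\sum_{j\in J}g(U^\circ_{j,i})>x\Big\}.
\]
By Lemma~\ref{lem:seed} and Corollary~\ref{cor:cluster}, for fixed $\eps\in(0,1)$ it is likely that $N(x+\eps)\le N^\circ\le N(x-\eps)$. By \eqref{contN} it is likely that $N^\circ=N(x)$.

Given $\cR$, the variable $N^\circ$ is a sum of independent Bernoulli variables. On \eqref{seedsum} their parameters satisfy
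\[
p_i\le e^{(\sqrt L-x)/2}\Big(\int e^{g/2}\Big)^L .
\]
This tends to zero as $L\to\infty$, because $\int e^{g/2}<(\int e^g)^{1/2}=1$. By \cite[Theorem 1]{BH}, such a sum is within $\sum p_i^2/\sum p_i\le\max p_i$ of the Poisson law of the same mean, in total variation. Average over $\cR$ given $\cF_r$, and let $n$ and then $L$ tend to infinity.
\end{proof}

\section{Barrier probability estimates}\label{sec:barrier}

In this section and the next, $B$ is a Brownian motion of variance $\sigma^2$ per unit time. The symbols $\bP,\bE$ refer to the moving particle, with the wall frozen. We use the following classical results.
\begin{itemize}
\item \emph{FKG (Harris) inequality.} Events that are decreasing in the increments of a random walk or a Brownian motion are positively correlated.
\item \emph{Strong approximation} \cite{KMT}. A centered walk $S$ with variance $\sigma^2$ and an exponential moment can be coupled with $B$ so that $\bP(\max_{j\le N}|S_j-B_j|>C\log N+x)\le Ce^{-cx}$ for all $N\ge1$ and $x\ge0$.
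\item \emph{Local limit theorem} \cite{St}. If $S$ is also non-lattice and $I$ is a bounded interval, then $\bP(S_N\in y+I)=|I|\varphi_N(y)+o(N^{-1/2})$ uniformly in $y$. Here $\varphi_N$ is the density of $B_N$.
\item \emph{Log-concavity} \cite{Pr}. The Gaussian probability of a system of linear inequalities is a log-concave function of their right-hand sides.
\end{itemize}

\subsection{Brownian motion below a wall}

For a continuous $w:\R_+\to\R$ put
\[
\cA(s,t):=\{B_u\le w_u\text{ for all }u\in[s,t]\},\qquad q(s,t):=\bP(\cA(s,t)),\qquad q(t):=q(1,t).
\]
For $s>t$ there is no constraint. The size of the wall, seen from scale $s$, is measured by
\[
\sK(s):=2+\sup_{u>0}\frac{|w_u|}{\sqrt u\,(1+|\log(u/s)|)^{1/10}} .
\]
Note that $\sK(s')\le2\sK(s)$ for $s/2\le s'\le2s$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $0<r\le s\le t$, and suppose $\sK=\sK(s)<\infty$.
\begin{enumerate}[(i)]
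\item $q(2^is,2^{i+1}s)\ge\exp(-C\sK^2(1+|i|)^{1/5})$ for all $i\in\Z$.
\item $\bP(\cA(s,t)\mid B_s=x)\le\exp(C\sK^8+4|x|/\sqrt s)\,q(s,t)$ for all $x$.
\item $\bE[e^{8|B_s|/\sqrt s};\cA(r,s)]\le\exp(C\sK^8)\,q(r,s)$.
\item $q(r,s)q(s,t)\le q(r,t)\le\exp(C\sK^8)\,q(r,s)q(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, take $s=1$. The lower bound in (iv) is the FKG inequality. The upper bound follows from (ii), (iii) and the Markov property.

(i) It suffices that $B_{2^i}\le-C\sK2^{i/2}(1+|i|)^{1/10}$, and that $B$ then rises by at most $2^{i/2}$ before time $2^{i+1}$.

(ii) Let $R_i:=D\sK^2(1+i)^{1/5}$, with $D$ a large constant. Let $l$ be the first $i\ge0$ with $B_{2^i}\ge-2^{i/2}R_i$. Given $B_1=x$, the sum $\sum_{j<i}2^{-j/2}B_{2^j}$ is Gaussian, with mean at least $-4|x|$ and variance at most $Ci$. Hence
\[
\bP(l\ge i\mid B_1=x)\le\exp\Big(4|x|+Ci-\sum_{j<i}R_j\Big).
\]
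The function $y\mapsto\bP(\cA(2^i,t)\mid B_{2^i}=y)$ is non-increasing. So for $y\ge-2^{i/2}R_i$ it is at most
\[
\frac{q(2^i,t)}{\bP(B_{2^i}\le-2^{i/2}R_i)}\le e^{CR_i^2}\,\frac{q(1,t)}{q(1,2^i)} .
\]
Bound $q(1,2^i)$ from below by (i) and FKG. For $D$ large, the Markov property at time $2^l$ then gives
\[
\bP(\cA(1,t)\mid B_1=x)\le e^{4|x|}q(1,t)\sum_{i\ge0}e^{CR_i^2-2i}.
\]
Finally, $CR_i^2\le C'\sK^8+i$.

(iii) Write $B_1=\sum_{i\ge0}2^{-i/2}G_i$, where the $G_i:=2^{i/2}(B_{2^{-i}}-B_{2^{-i-1}})$ are iid Gaussian. Since $8|B_1|\le C\sup_i2^{-i/4}|G_i|$,
\[
e^{8|B_1|}\le e^C+\sum_ie^{C|G_i|}\ind\{|G_i|\ge2^{i/4}\}.
\]
The event $\cA(r,2^{-i-1})$ contains $\cA(r,1)$ and is independent of $G_i$. By (i) and FKG its probability is at most $\exp(C\sK^2(1+i)^{6/5})q(r,1)$. It remains to note that
\[
\sum_i\exp\big(C\sK^2(1+i)^{6/5}-c2^{i/2}\big)\le e^{C\sK^4}.\qedhere
\]
\end{proof}

From now on $w$ is a standard Brownian motion. Then $\sK(s)$ is finite by the law of the iterated logarithm. Its law does not depend on $s$, and has Gaussian tails by Fernique's theorem. So $\sK(2^i)=O(\sqrt{\log i})$ a.s. We write $C_w$ for a.s.\ finite constants depending on the wall. Let $\cA^\pm$ and $q^\pm$ refer to the walls $w_u^\pm:=w_u\pm2\min(u,u^{1/3})$. For these walls $\sK(s)$ increases by at most $2$.

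\begin{lemma}[Repulsion]\label{lem:rep}
Almost surely, for every $a\ge1$,
\[
\sup_{t\ge m}\bP\big(\cA^+(a,t)\setminus\cA^-(m,t)\big)/q(t)\longrightarrow0\qquad\text{as }m\to\infty\text{ along powers of }2 .
\]
Moreover $q^+(s,t)\le C_we^{\log^2s}q(t)$ for all $s,t\ge1$.
\end{lemma}

\begin{proof}
Let $m\ge2a$. For a power of two $s\in[m,t]$, put $s':=\min(2s,t)$ and
\[
F_s:=\cA^+(a,s')\cap\Big\{\max_{[s,s']}(B-w^+)\ge-6s^{1/3}\Big\}.
\]
The event in the statement is covered by the events $F_s\cap\cA^+(s',t)$.

Given $B$ on $[0,s/2]$, the maximum above is $B_s-B_{s/2}$ plus an independent variable. So it lies in $[-6s^{1/3},0]$ with probability at most $Cs^{-1/6}$. By Lemma~\ref{lem:apriori}(i),(iv),
\[
\bP(F_s)\le Cs^{-1/6}q^+(a,s/2)\le s^{-1/6}e^{C\sK(s)^2}q^+(a,s').
\]
Now use part (ii) at time $s'$, Cauchy--Schwarz, and parts (iii) and (iv). This gives
\[
\bP(F_s\cap\cA^+(s',t))\le s^{-1/12}e^{C\sK(s)^8}q^+(a,t).
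\]
The coefficients are a.s.\ summable over powers of two. This proves the first claim with $q^+(a,t)$ in place of $q(t)$.

Taking $a=1$ and $m$ large gives $q^+(1,t)\le2q(m,t)\le C_wq(t)$. By Lemma~\ref{lem:apriori}(i),(iv),
\[
q^+(s,t)\le\frac{q^+(1,t)}{q^+(1,s)}\le C_w\exp\big(C_w(1+\log s)^{6/5}\big)q(t).
\]
Both claims follow.
\end{proof}

Let $\zeta_t:=(w_t-B_t)/\sqrt t$, and let $\mu_t$ be the law of $\zeta_t$ given $\cA(1,t)$. Fix $m\ge1$. For $z>0$ put $q^z(t):=\bP(\cA(m,t)\mid B_m=w_m-z)$. Let $\mu_t^z$ be the law of $\zeta_t$ given $B_m=w_m-z$ and $\cA(m,t)$. We write $\|\cdot\|_{\rm BL}$ for the bounded Lipschitz norm on measures.

\begin{lemma}[Loss of memory]\label{lem:forget}\
\begin{enumerate}[(i)]
\item With $\tC$ tight in $t\ge4$, the measure $\mu_t$ has mean at most $\tC$, and density at least $1/\tC$ on $[1,4]$.
\item Almost surely, for all $z>0$, the ratio $q^z(t)/q(t)$ is at most $C_we^{4z}$ and converges as $t\to\infty$.
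\item For every $R>1$, $\ \sup_{1/R\le z\le R}\|\mu_t^z-\mu_t\|_{\rm BL}\to0$ in probability as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound on the mean follows from Lemma~\ref{lem:apriori}(iii). The density of $\mu_t$ is at most $Cq(t/2)/q(t)\le\tC$. So for small $\eps$ we have $\mu_{t/2}([\eps,1/\eps])\ge\frac12$ with probability close to one. Consider the transition density from $\zeta_{t/2}\in[\eps,1/\eps]$ to $\zeta_t\in[1,4]$, killed at the wall. Its infimum is a.s.\ positive, because a Brownian bridge with endpoints below a continuous wall stays below it with positive probability. The law of this infimum does not depend on $t$. Since $q(t/2)\ge q(t)$, the lower bound follows.

(ii) The upper bound follows from Lemma~\ref{lem:apriori}(ii),(iv). For a lower bound, apply Lemma~\ref{lem:apriori}(ii) at time $2m$. For large $R$ and all $t\ge2m$, the paths with $B_{2m}<-R$ contribute at most half of $q(2m,t)$. By monotonicity, $\bP(\cA(2m,t)\mid B_{2m}=y)\ge q(t)/2$ for $y\le-R$. Hence $\inf_{t\ge2m}q^z(t)/q(t)>0$ for every $z>0$.

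Let $z>z'$, and run independent Brownian motions from the two starting points. Exchanging the paths after their first meeting preserves their joint law and the event that both survive. If they do not meet, their order is preserved. It follows that $\mu^z_t$ stochastically dominates $\mu_t^{z'}$.

For $t'>t$, let $\psi(\zeta)$ be the probability of $\cA(t,t')$ given $\zeta_t=\zeta$. It is non-decreasing, so
\begin{equation}\label{mono}
\frac{q^z(t')}{q^z(t)}-\frac{q^{z'}(t')}{q^{z'}(t)}=\mu_t^z(\psi)-\mu^{z'}_t(\psi)\ge0 .
\end{equation}
Thus $q^z(t)/q^{z'}(t)$ is monotone in $t$, and has a positive finite limit. Since
\begin{equation}\label{mix}
q(t)=\bE\big[q^{w_m-B_m}(t);\ \cA(1,m)\big],
\end{equation}
dominated convergence gives (ii).

(iii) Take $t'=2t$, $z=R$ and $z'=1/R$. By (ii) and the lower bound above, the left side of \eqref{mono} tends to zero a.s., and hence in mean. The measures on the right depend only on $w|_{[0,t]}$, while $\psi$ depends only on the later increments of $w$. By scaling and reflection,
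\[
\E\psi(\zeta)=\Phi(\zeta):=\P\big(|\cN(0,1+\sigma^2)|\le\zeta\big).
\]
So $\E[\mu_t^R(\Phi)-\mu_t^{1/R}(\Phi)]\to0$. Let $F^z_t$ and $F_t$ be the distribution functions of $\mu^z_t$ and $\mu_t$. We have shown that $\int(F_t^{1/R}-F_t^R)\,d\Phi\to0$ in probability. Also $F^R_t\le F^z_t\le F^{1/R}_t$ for $z\in[1/R,R]$.

By \eqref{mix} and (ii), $\mu_t$ is a mixture of the $\mu^z_t$, with mixing laws that are tight on $(0,\infty)$. As $R$ is arbitrary, $\int|F_t^z-F_t|\,d\Phi\to0$ in probability, uniformly for $z$ in compact sets. Since $\Phi'>0$ and $\mu_t$ is tight by (i), the claim follows.
\end{proof}

\subsection{Random walk below a wall}

In this subsection $S$ is any centered random walk with sub-Gaussian steps of variance $\sigma^2$. The frozen sequence $W$ satisfies
\[
\sup_{|u-j|\le1}|W_j-w_u|=O(\log j)\qquad\text{a.s.}
\]
We put $Y:=S-W$. The time $t$ is an integer, and $C_w$ may also depend on $W$.

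\begin{lemma}[Ratio limit theorem]\label{lem:one}
Almost surely the following hold.
\begin{enumerate}[(i)]
\item For all $x,t\ge1$, $\ \bP(Y_j\le x+j^{0.3}\ \forall j\le t)\le C_we^{x^{1/6}/3}q(t)$.
\item For fixed $x$ and $\kappa$, as $r\to\infty$ and uniformly in $t$,
\[
\bP\big(Y_j\le x+j^{0.3}\ \forall j\le t,\ \ Y_j>-\kappa j^{0.3}\text{ for some }j\in[r,t]\big)=o(q(t)).
\]
\item Let $k\ge0$, with $k=0$ unless $S$ has bounded steps. Let $b_j\in\R\cup\{\infty\}$ satisfy $b_j=O(j^{1/4})$ as $j\to\infty$, and put
\[
\cE_t:=\{Y_j-Y_k\le b_j\text{ for }k<j\le t\}.
\]
Then $\bP(\cE_t)/q(t)$ converges to a finite limit $\fh(k,b)$.
\item For all large $r$ we have $\fh(0,b)>0$, where $b_j=\infty$ for $j<r$ and $b_j=-j^{1/4}$ for $j\ge r$.
\end{enumerate}
Moreover, for any frozen, possibly random, sequence $b$ as in (iii),
\begin{equation}\label{BL}
\big\|q(t)^{-1}\bP(\cE_t,\ -Y_t/\sqrt t\in\cdot\,)-\fh(k,b)\mu_t\big\|_{\rm BL}\to0\qquad\text{in probability}.
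\end{equation}
\end{lemma}

\begin{proof}
Couple the increments of $S$ and $B$ by strong approximation, independently on $[0,1]$ and on each block $[s,2s]$ with $s=1,2,4,\dots$. Say that a block \emph{fails} if
\[
\sup_{s\le u\le2s}|(S_{\lceil u\rceil}-S_s)-(B_u-B_s)|>s^{1/4}.
\]
This has probability at most $Ce^{-cs^{1/4}}$. Let $s_0$ be the least power of two from which on no block fails. Put $T_s:=C(s+|S_s|+|B_s|)^3$ and $T:=T_{s_0}$. We take $C$ so large that $|S_{s_0}|+|B_{s_0}|+7u^{1/4}\le u^{1/3}$ for $u\ge T$. Summing over blocks, for $u\ge T$ we get
\begin{equation}\label{close}
|S_{\lceil u\rceil}-B_u|\le u^{1/3},\qquad B_u-B_{s_0}\le\min(S_{\lceil u\rceil},B_u)+u^{1/3}.
\end{equation}

For $x\ge1$ let
\[
\cM_x:=\{\min(S_{\lceil u\rceil},B_u)\le w_u+u^{1/3}\text{ for all }u\in[x,t]\}.
\]
On $\cM_x\cap\{s_0=s\}$ we have $B_u-B_s\le w_u^+$ on $[x\vee T_s,t]$. Given both processes up to time $s$, the latter event has probability at most $2q^+(x\vee T_s,t)$. Indeed, we may add an independent copy of $B_s$, which is negative with probability $\frac12$. By Lemma~\ref{lem:rep},
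\begin{equation}\label{Mx}
\bP(\cM_x,\ T>a)\le C_we^{\log^2x}\,\epsilon(a)\,q(t),
\end{equation}
where
\[
\epsilon(a):=\sum_{s}\bE\big[e^{\log^2T_s};\ T_s>a,\text{ and }s=1\text{ or }[s/2,s]\text{ fails}\big].
\]
We have $\bE e^{2\log^2T_s}\le Ce^{Cs^{1/5}}$. By Cauchy--Schwarz, $\epsilon(0)<\infty$, and so $\epsilon(a)\to0$ as $a\to\infty$.

The event in (i) is contained in $\cM_{C_wx^3}$. So (i) follows from \eqref{Mx} with $a=0$.

For $a\ge x$ we have $\cM_x\cap\{T\le a\}\subset\cA^+(a,t)$. Put $\cA^*_m:=\cA^-(m,t)\cap\{T\le m\}$. By \eqref{Mx} and Lemma~\ref{lem:rep}, for every $x$,
\begin{equation}\label{good}
\sup_{t\ge m}\bP(\cM_x\setminus\cA^*_m)/q(t)\longrightarrow0\qquad\text{as }m\to\infty\text{ along powers of }2 .
\end{equation}
For large $m$, on $\cA_m^*$ we have $Y_j\le-\frac12j^{1/3}$ for $m\le j\le t$. This proves (ii). It also gives the positivity in (iv), because $\cA(1,t)\subset\cM_1$ and hence $\bP(\cA_m^*)\ge q(t)/2$ for large $m$.

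For (iii), note that $\cE_t$ and $\cE_m\cap\cA(m,t)$ both lie in $\cM_x$, for some $x$ that does not depend on $m$ or $t$. For large $m$ they coincide on $\cA_m^*$. On that event, $-Y_t/\sqrt t=\zeta_t+o(1)$ by \eqref{close}. By \eqref{good}, we may therefore replace $\cE_t$ by $\cE_m\cap\cA(m,t)$ and $-Y_t/\sqrt t$ by $\zeta_t$. The error, divided by $q(t)$, vanishes as $t$ and then $m$ tend to infinity.

The increments of $B$ after time $m$ are independent of both processes up to time $m$. So, with $z=w_m-B_m$,
\[
\frac{\bP(\cE_m\cap\cA(m,t),\ \zeta_t\in\cdot\,)}{q(t)}=\bE\Big[\frac{q^z(t)}{q(t)}\,\mu_t^z(\cdot);\ \cE_m,\ z>0\Big].
\]
By Lemma~\ref{lem:forget}(ii), the total mass of this measure converges as $t\to\infty$. Its $\rm BL$ distance to the multiple of $\mu_t$ with the same mass is at most $C_w\bE[e^{4z}\|\mu^z_t-\mu_t\|_{\rm BL};z>0]$. This bound does not depend on $b$, and it tends to zero in probability by Lemma~\ref{lem:forget}(iii). Letting $m\to\infty$ proves (iii) and \eqref{BL}.
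\end{proof}

\subsection{Two-sided estimates (Proof of Proposition~\ref{prop:bar})}\label{sec:two}

Let $S$ be either the walk $\sum_{i\le j}(g(u_i)-1)$ under $\P_*$, or the Gaussian walk of variance $\sigma^2$. The steps of the first walk are bounded and their support is an interval, so both walks are non-lattice. We have $Y=S-W$. For $j\le n/2$ we also have $Y'_j=S'_j-W'_j$, where $S'_j=S_{n-j}-S_n$ and
\[
W_j=\sum_{i\le j}(E_i-1),\qquad W_j'=\sum_{i\le j}(1-E'_i).
\]
Couple these two sums with independent standard Brownian motions $w,w'$ by strong approximation. Then Lemma~\ref{lem:one} applies in both directions, with constants that do not depend on $n$. Primes refer to the reversed direction. Put
\[
\pi_n:=q(n)q'(n)/\sqrt n .
\]
By Lemma~\ref{lem:apriori}(i),(iv), we have $q(n)\le q(t)\le\tC q(n)$ for $n/5\le t\le n$, and likewise for $q'$.

Suppose that $F$ depends on the first $n/2$ steps and $F'$ on the last $n/4$, or the other way round. Apply the local limit theorem to the remaining steps. For fixed $k$ and any interval $I$,
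\begin{equation}\label{three}
\bP(F\cap F',\ Y_{n-k}-Y_k\in I)\le C(1+|I|)\,n^{-1/2}\,\bP(F)\bP(F').
\end{equation}
Together with Lemma~\ref{lem:one}(i),(ii), this proves the bound on $\P_*(\cB_x)$ in (a), part (b), and the bound in (d), all with $\pi_n$ in place of $\beta_n$. For the Gaussian walk it gives $\beta_n\le\tC\pi_n$.

\begin{lemma}[Factorization]\label{lem:fact}
There are variables $\varpi_{n,\delta}$, $0<\delta\le\frac14$, depending only on the walls, with the following properties. It is likely that $\varpi_{n,\delta}\ge\pi_n/\tC$, with $\tC$ tight uniformly in $\delta$. For either walk, for $k,b,b'$ as in Lemma~\ref{lem:one}(iii), a bounded interval $I$, and frozen $z_n=o_\P(\sqrt n)$,
\[
\frac{\bP\big(\cE_{\lfloor n/2\rfloor}\cap\cE'_{\lfloor n/2\rfloor},\ Y_{n-k}-Y_k\in z_n+I\big)}{\varpi_{n,\delta}}=|I|\,\fh(k,b)\,\fh'(k,b')+\ob .
\]
\end{lemma}

\begin{proof}
Let $t:=\lfloor(1-\delta)n/2\rfloor$ and
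\[
\varpi_{n,\delta}:=q(t)q'(t)\iint\varphi_{n-2t}\big(\sqrt t(\zeta-\zeta')+W_{n-t}-W_t\big)\,\mu_t(d\zeta)\,\mu_t'(d\zeta').
\]
By Kolmogorov's inequality, it is likely that $W$ oscillates by at most $\delta^{1/3}\sqrt n$ on $[t,n-t]$. We work on this event. For small $\delta$ and $\zeta'\in[2,3]$, the Lebesgue integral of the integrand over $\zeta\in[1,4]$ is at least $1/(2\sqrt t)$. So Lemma~\ref{lem:forget}(i) gives $\varpi_{n,\delta}\ge\pi_n/\tC$.

Next we remove the constraints after time $t$. For large $n$, on $\cE_t\setminus\cE_{\lfloor n/2\rfloor}$ we have
\[
|Y_t|\le3\delta^{1/3}\sqrt n\qquad\text{or}\qquad\max_{t\le j\le n/2}|S_j-S_t|\ge\delta^{1/3}\sqrt n .
\]
Given the first $\lfloor n/4\rfloor$ steps, each alternative has probability $O(\delta^{1/3})$. This follows from the local limit theorem for the first, and from Kolmogorov's inequality for the second. The same holds for the reversed path. By \eqref{three} and Lemma~\ref{lem:one}(iii), replacing $\lfloor n/2\rfloor$ by $t$ changes the numerator by at most $\tC\delta^{1/3}\pi_n$.

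Now condition on the first and last $t$ steps. The endpoint condition becomes
\[
S_{n-t}-S_t\in I+(z_n+Y_k-Y'_k)-Y_t+Y'_t+W_{n-t}-W_t ,
\]
where the bracket is $o_\P(\sqrt n)$. Apply the local limit theorem to $S_{n-t}-S_t$. For fixed $\delta$, the function $\sqrt n\,\varphi_{n-2t}(\sqrt t\,\cdot)$ is bounded and Lipschitz, uniformly in $n$. So we can apply \eqref{BL} in both directions. The numerator becomes $|I|\fh(k,b)\fh'(k,b')\varpi_{n,\delta}+o_\P(\pi_n)$.
\end{proof}

For the Gaussian walk and $|\eps|\le\sigma/4$, let
\[
\beta_n^\eps:=\bP\big(Y_j\le10\sigma+\eps\ \forall j\le n,\ Y_n\in[-\sigma-\eps,\eps]\big),
\]
so that $\beta_n^0=\beta_n$. The constraints in the second half read $Y_j'\le10\sigma+\eps-Y_n$. Split the range of $Y_n$ into short intervals, and on each replace $Y_n$ in these constraints by either endpoint. By Lemma~\ref{lem:fact}, the ratio $\beta_n^\eps/\varpi_{n,\delta}$ lies, up to $\ob$, between lower and upper Riemann sums of a monotone function. Thus
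\begin{equation}\label{alpha}
\frac{\beta_n^\eps}{\varpi_{n,\delta}}=\alpha(\eps)+\ob,\qquad
\alpha(\eps):=\fh(0,10\sigma+\eps)\int_{-\sigma-\eps}^{\eps}\fh'(0,10\sigma+\eps-y)\,dy .
\end{equation}
Here $\fh,\fh'$ are those of the Gaussian walk, evaluated at constant sequences. Lemma~\ref{lem:one}(iv) and FKG show that $\alpha(\eps)>0$ a.s. Hence $\beta_n^\eps\ge\pi_n/\tC$, and in particular
\begin{equation}\label{betapi}
\log\beta_n=\log q(n)+\log q'(n)-\tfrac12\log n+O_\P(1).
\end{equation}
Lemma~\ref{lem:apriori}(i), with $i=0$ at each dyadic scale, gives $\E|\log q(n)|\le C\log n$. This completes the proofs of (a), (b) and the bound in (d).

For the limits in (c) and (d), divide Lemma~\ref{lem:fact} for the tilted walk by \eqref{alpha} with $\eps=0$. In (c), take $k=0$, $z_n=\log\beta_n$, and $b=b'$ as in Lemma~\ref{lem:one}(iv). In (d), take
\[
b_j=-2j^{1/4}-y,\qquad b_j'=-2j^{1/4}-y',\qquad z_n=\log\beta_n-y+y',
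\]
and set $\fh_k(y):=\fh(k,b)/\alpha(0)$ and $\fh'_k(y'):=\fh'(k,b')$.

For (e), note that $\beta_n^{-\rho}\le\beta_n(\wt W)\le\beta_n^\rho$. The function $\eps\mapsto\log\beta_n^\eps$ is increasing and concave. Therefore
\[
|\log\beta_n(\wt W)-\log\beta_n|\le\frac{4\rho}\sigma\log\frac{\beta_n}{\beta_n^{-\sigma/4}}\le\tC\rho .
\]
The proof of Proposition~\ref{prop:bar} is complete.\qed

\section{Fluctuations of the barrier probability}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Take $\sigma=1/a$. By symmetry, we may replace $P_a(t)$ by $\bP(B_u\le w_u+\sigma\ \forall u\le t)$. This lies between $q(t)/C_w$ and $C_wq(t)$, by FKG and Lemma~\ref{lem:apriori}(ii). So it suffices to study $L(0,T)$, where
\[
L(x,y):=-\log q(e^x,e^y).
\]

\emph{Approximate additivity.}
Define $L^\circ(x,y)$ in the same way for the wall $(w_u-w_s)\ind\{u\ge s\}$, where $s=e^x$. It depends only on the increments of $w$ on $[e^x,e^y]$. Its law depends only on $y-x$, and it is in $L^2$ by Lemma~\ref{lem:apriori}(i).

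Passing between the two walls amounts to shifting $B_s$ by $w_s$, and $\sK(s)$ is at most doubled. So Lemma~\ref{lem:apriori}(ii), applied to each wall, gives $|L-L^\circ|(x,y)\le C\sK(e^x)^8$. With Lemma~\ref{lem:apriori}(iv), we obtain
\begin{equation}\label{add}
\|L^\circ(x,z)-L^\circ(x,y)-L^\circ(y,z)\|_{L^2}\le C\qquad(x\le y\le z).
\end{equation}
Thus $T\mapsto\E L^\circ(0,T)$ is locally bounded and additive up to a constant. Hence it equals $\gamma_0T+O(1)$ for some $\gamma_0$.

\emph{Normality.}
Let $\bar L:=L^\circ-\E L^\circ$. Fix $\ell\ge1$, and divide $[0,m\ell]$ into $m$ pieces of length $\ell$. Split the pieces recursively into two consecutive groups of nearly equal size. At depth $d$ this produces at most $2^d$ centered error terms of the form \eqref{add}. They depend on increments of $w$ over disjoint intervals, so they are independent. Therefore
\[
\Big\|\bar L(0,m\ell)-\sum_{i=1}^m\bar L((i-1)\ell,i\ell)\Big\|_{L^2}\le C\sum_{d\le\lceil\log_2m\rceil}2^{d/2}\le C\sqrt m .
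\]
For $m=\lfloor T/\ell\rfloor$ we have $\|\bar L(0,T)-\bar L(0,m\ell)\|_{L^2}=O_\ell(1)$. Put $\nu_\ell:=\Var L^\circ(0,\ell)/\ell$. As $T\to\infty$, the variable $\bar L(0,T)/\sqrt T$ is therefore within $C/\sqrt\ell+o(1)$, in $L^2$, of a normalized iid sum with variance $\nu_\ell$.

In particular $\limsup_T|\sqrt{\nu_T}-\sqrt{\nu_\ell}|\le C/\sqrt\ell$, so $\nu_\ell$ converges to a finite limit $\nu$. The classical central limit theorem now gives
\[
\frac{L(0,T)-\gamma_0T}{\sqrt T}\ \Longrightarrow\ \cN(0,\nu),\qquad \frac{\Var L(0,T)}T\to\nu .
\]
By \eqref{gamma}, $\gamma_0=\gamma(a)>1/2$.

\emph{Positivity of $\nu$.}
Let $\Xi_T(\eps)$ be the mean of $L(0,T)$ for the wall $w_u+\eps\min(u,\sqrt u)$. By log-concavity, $\Xi_T$ is convex. For integer $T$, FKG and scaling give $\Xi_T(\eps)\le T\,\Xi_1(\eps)$. By dominated convergence we can fix $\eps_0>0$ with $\Xi_1(\eps_0)\le1/4$. Then
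\[
-\Xi_T'(0)\ge\frac{\Xi_T(0)-\Xi_T(\eps_0)}{\eps_0}\ge\frac{T/4-C}{\eps_0}.
\]
The function $\min(u,\sqrt u)$ has Dirichlet energy $1+T/4$ on $[0,e^T]$. By the Cameron--Martin formula, $\Xi_T'(0)=\Cov(L(0,T),G)$ for a centered Gaussian variable $G$ of variance $1+T/4$. Cauchy--Schwarz gives $\nu\ge1/(4\eps_0^2)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Theorem~\ref{thm:law}, $M_n=\log\beta_n(W)+O_\P(1)$. In \eqref{betapi}, the variables $\log q(n)$ and $\log q'(n)$ are independent. By the preceding proof, each is asymptotically normal, with centering $-\gamma(1/\sigma)\log n$ and variance $\nu(1/\sigma)\log n$.
\end{proof}

\appendix

\section{The frequency cutoff}\label{sec:cut}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
We repeat the proofs with $n=n(T)$ and $T\to\infty$. Build $\tau$ as follows. Its points in $[0,T/2]$ are the partial sums of $(E_j)$ that lie there. Its points in $(T/2,T]$ are those $T-E'_0-\dots-E'_i$, $i\ge0$, that lie there, where $E_0'$ is a further exponential variable. The points beyond $T$ are independent. Include all of these in $\omega$.

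Then $n$ is determined by $\omega$, and a.a.s.\ $|n-T|\le T^{0.55}$. A.a.s.\ the bin containing $T$ is empty, so that $\wt\tau$ also has $n$ points in $[0,T]$. All computations made conditionally on $\omega$ are unchanged. It remains to check the places where the law of the frequencies was used.

In \S\S\ref{sec:upper}--\ref{sec:poisson}, apart from Proposition~\ref{prop:bar}, these are \eqref{env}, the event $\cT_r$, the bound on $\E R_\ell$, the estimate of \eqref{epsr}, and the facts that $\tau_j/j\to1$ and that $\tau_j$ is eventually alone. The bounds indexed from the start hold simultaneously for all indices, so a random $n$ does not affect them. For those indexed from the end, extend $\tau$ and $\wt\tau$ to Poisson processes on $\R$. Their gaps, read backward from $T$, are iid exponential. The bounds on $Y_d'$, $\Gamma_{n-d}$, $R_{n-d}$, $\tau_n-\tau_{n-r}$ and the sum in \eqref{epsr} involve only these gaps, so they hold as before.

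In \S\ref{sec:two}, replace $\pi_n$ by $\pi_T$, and take $t=\lfloor(1-\delta)T/2\rfloor$. A.a.s.\ the two walls agree with the sums built from $(E_j)$ and $(E'_j)$ for $j\le T/2-T^{0.55}$. Also, a.a.s.\ each of these four sequences varies by at most $T^{0.28}$ over any $2T^{0.55}$ consecutive indices up to $n$. So the discrepancy for $j\le n/2$ is at most $2T^{0.28}$. It is absorbed by the term $j^{0.3}$ in Lemma~\ref{lem:one}(i),(ii). In Lemma~\ref{lem:fact}, the wall on $[t,n-t]$ enters only through its oscillation, which is still $O_\P(\sqrt{\delta T})$.

Hence Proposition~\ref{prop:bar} holds, and so does \eqref{betapi} with $T$ in place of $n$ on the right. Both theorems follow as before. For the last display of Theorem~\ref{thm:cut}, use $T-\tau_n=O_\P(1)$ and $\log n=\log T+o_\P(1)$.
\end{proof}

\end{document}
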